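\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\sinr}{\mathsf{SINR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pp}{p_{\rm PPP}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Poisson Coverage Formula as a Bound for Repulsive and Clustered Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coverage probability of a cellular network is usually computed from the formula of Andrews, Baccelli and Ganti, which assumes Poisson distributed base stations. Numerical work suggests that the formula is pessimistic whenever base stations repel one another. We extend the formula to an identity valid for every stationary deployment, and give a condition that fixes the sign of the correction. It follows that the Poisson formula is a strict lower bound for the $\beta$-Ginibre networks and for all determinantal networks with a unimodal kernel, including the Gauss, Cauchy and Whittle--Mat\'ern models. It is an upper bound for Thomas and Mat\'ern cluster networks. These bounds hold for every threshold, path loss exponent, noise power, shadowing law and interference fading law, and they carry over to mean rate, random frequency reuse and multi-tier networks. We then show that the lower bound is false for determinantal networks in general, even for isotropic positive kernels, although the formula is always correct for them within a factor of two. The same calculation shows that the hexagonal grid does not always maximize coverage.
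\end{abstract}

\section{Introduction}

Base stations (BSs) are not placed independently, yet most analyses of cellular networks model them by a Poisson point process (PPP). The reason is the main theorem of Andrews, Baccelli and Ganti \cite{ABG}, which gives the distribution of the signal-to-interference-plus-noise ratio (SINR) in that model as one integral. They observed numerically that their formula lies below the coverage of a real deployment, and they regarded the regular grid as an upper bound. This picture is now standard \cite{Primer,GH}. A formula that is known to be a bound can be used as a guarantee, so it matters when the picture is actually true. In this paper we prove the Poisson bound for a large class of networks, and show that both halves of the picture have exceptions.

\subsection{Existing Comparisons and Their Limitations}

One line of work computes coverage exactly in non-Poisson models. Miyoshi and Shirai \cite{MS14} treated the Ginibre process, and its thinned versions are treated in \cite{DZH,MS16}. Li, Baccelli, Dhillon and Andrews \cite{LBDA} treated general determinantal point processes (DPPs) and fitted them to real deployments. Poisson cluster processes are treated in \cite{Miy,SDMA}. The results are integrals of infinite products or series, and they are compared with the Poisson formula numerically. For hard-core networks, lower bounds are given in \cite{IEE}, the sharper one resting on a conjectured inequality.

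A second line is asymptotic. Ganti and Haenggi \cite{GH} expressed coverage in a general stationary network through the Palm generating functional, and identified the constants that govern very small and very large thresholds. This does not order the coverage curves at a given threshold.

A third line uses stochastic orders of point processes \cite{BY,LT}. It shows, for example, that a DPP has a smaller Laplace functional than the PPP of equal intensity. That inequality works against coverage, which is an integral of Palm Laplace functionals: repulsion helps the user only through the conditioning on the serving BS. The two effects are of the same order, and Section~\ref{sec:limits} shows that either one can prevail. To our knowledge, the Poisson lower bound at all thresholds has not previously been proved even for the Ginibre network.

\subsection{Approach and Contributions}

We give each BS a random range, chosen so that a link fails exactly when an interferer is within its range. Exactly one BS comes within range first as the link is lengthened. Counting that BS gives an identity for coverage in any stationary network, which reduces to \cite[Theorem 1]{ABG} for the PPP. One monotonicity property of the Palm distribution then turns the identity into a bound (Theorem~\ref{thm:main}).

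We verify this property for the Ginibre family and for all DPPs with a unimodal kernel (Theorem~\ref{thm:dpp}). Among isotropic DPPs with a real kernel, it holds exactly when the pair correlation function is nondecreasing. We verify the opposite property for the usual cluster models (Theorem~\ref{thm:cluster}).

The natural conjecture is that the lower bound holds for every stationary DPP. We disprove it for every path loss exponent $\alpha>2$ with lognormal or non-fading interferers, and for every $\alpha>4$ with Rayleigh interferers. We also show that at light load and high threshold a Cox process can have better coverage than the hexagonal grid (Theorem~\ref{thm:counter}).

\section{Downlink System Model}
\label{sec:model}

The BSs form a simple stationary point process $\Phi=\{x_i\}$ in $\R^2$ with intensity $\lambda\in(0,\infty)$, and the user is at the origin. The path loss exponent is $\alpha>2$ and the noise power is $\sigma^2\ge0$. BS $i$ has a shadowing gain $S_i>0$. The $S_i$ are i.i.d., and $Z_i=S_i^{2/\alpha}$ is normalized to have mean one. The user is served by the BS, labeled $0$, that maximizes $S_i|x_i|^{-\alpha}$. Thus
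\[
\sinr=\frac{hS_0|x_0|^{-\alpha}}{\sigma^2+\sum_{i\ne0}g_iS_i|x_i|^{-\alpha}},
\]
with $\sinr=0$ if $\Phi$ is empty. The serving link has Rayleigh fading, $h\sim\exp(1)$. The interference gains $g_i\ge0$ are i.i.d.\ with an arbitrary law satisfying $0<\E g^{2/\alpha}<\infty$, and with Laplace transform $\Lg$. The process $\Phi$ and all the gains are independent. The choice $S\equiv1$ gives the nearest-BS model of \cite{ABG}.

The coverage probability at threshold $T>0$ is $p_c=\PP[\sinr>T]$. Define
\[
Q(s)=\begin{cases}1,&0\le s\le1,\\ 1-\Lg(Ts^{-\alpha/2}),&s>1,\end{cases}
\qquad \beta=\int_0^\infty Q(s)\,\dd s,\qquad
N(v)=e^{-T\sigma^2(v/\pi\lambda)^{\alpha/2}}.
\]
After a change of variable, \cite[Theorem 1]{ABG} states that the coverage probability of the PPP is
\begin{equation}
\pp=\int_0^\infty N(v)e^{-\beta v}\,\dd v .
\label{eq:ppp}
\end{equation}
Without noise, $\pp=1/\beta$. It is known that shadowing does not change the Poisson value, see e.g.\ \cite{BKK}.

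\section{Coverage}
\label{sec:coverage}

We first prove the general result and then specialize it to particular deployments.

\subsection{Repulsion as Seen by the User}

Let $\mathcal Q$ be the set of integrable functions $q:\R^2\to[0,1]$ that are nonincreasing functions of $|y|$. Let $\E^!_x$ denote expectation under the reduced Palm distribution at $x$, obtained by translating the one at the origin \cite{CSKM}. Write $\langle f\rangle_r$ for the average of $f$ over the circle $|x|=r$. For $q\in\mathcal Q$ set
\[
G[q]=\E\prod_{y\in\Phi}(1-q(y)),\qquad
U[q](r)=\Big\langle x\mapsto\E^!_x\prod_{y\in\Phi}(1-q(y))\Big\rangle_r .
\]

\begin{definition}
$\Phi$ is \emph{radially repulsive} if, for every $q\in\mathcal Q$, the function $U[q]$ is nonincreasing on $(0,\infty)$ and $U[q]\ge G[q]$. It is \emph{radially attractive} if $U[q]$ is always nondecreasing and $U[q]\le G[q]$.
\end{definition}

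In a radially repulsive network, a known BS makes the surroundings of the user emptier, and more so the closer it is. The PPP has both properties, by Slivnyak's theorem. When $q$ is the indicator of a disc, $U[q](0)/G[q]$ is the $J$-function of van Lieshout and Baddeley \cite{vLB}.

\subsection{General Case and Main Result}

Put $t_i=\pi\lambda|x_i|^2/Z_i$, so that the serving BS has the smallest $t_i$. Let $X,X_1,X_2,\dots$ be i.i.d., independent of everything else, with $\PP[X\ge s]=Q(s)$. Then
\[
X\ge1,\qquad \E X=\beta .
\]
Let $V=\min_i t_i/X_i$, with $V=\infty$ if $\Phi$ is empty. Finally, for $v,t>0$ set
\[
q_v(y)=\E\,Q\Big(\frac{\pi\lambda|y|^2}{Zv}\Big),\qquad
u(v,t)=\E\Big[Z\,U[q_v]\Big(\sqrt{Zt/\pi\lambda}\Big)\Big].
\]
Note that $q_v\in\mathcal Q$ and $\lambda\int q_v=\beta v$.

\begin{theorem}
\label{thm:main}
For every network in the model of Section~\ref{sec:model},
\begin{equation}
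\beta p_c=\E\big[N(V)\one(V<\infty)\big]+\int_0^\infty N(v)\,\E\Big[X\big(u(v,v)-u(v,Xv)\big)\Big]\dd v .
\label{eq:identity}
\end{equation}
If $\Phi$ is radially repulsive then $p_c\ge\pp$. If $\Phi$ is radially attractive then $p_c\le\pp$.
\end{theorem}

\begin{IEEEproof}
The $t_i$ have Lebesgue mean measure on $(0,\infty)$, and the $t_i/X_i$ have $\beta$ times that measure. So both minima are attained when $\Phi$ is nonempty. There are almost surely no ties. Indeed, for a fixed marked configuration, the user positions that produce a tie lie on countably many lines and circles, and by stationarity the origin almost surely avoids this null set.

Apply the Campbell--Mecke formula, average over the $Z_j$, and pass to polar coordinates, in which $\dd(\pi\lambda r^2)=Z\,\dd t$. For measurable $f\ge0$ and $v(\cdot)>0$ this gives
\begin{equation}
\E\sum_i f(t_i)\prod_{j\ne i}\Big(1-Q\big(t_j/v(t_i)\big)\Big)=\int_0^\infty f(t)\,u(v(t),t)\,\dd t .
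\label{eq:campbell}
\end{equation}
We use \eqref{eq:campbell} twice. First, since $h$ is exponential, the conditional probability given $\{t_j\}$ that BS $i$ both serves and covers the user is $N(t_i)\prod_{j\ne i}(1-Q(t_j/t_i))$. Hence, as in \cite{LBDA,GH},
\begin{equation}
p_c=\int_0^\infty N(v)\,u(v,v)\,\dd v .
\label{eq:pc}
\end{equation}
Second, given $\{t_j\}$ and $X_i$, the probability that $i$ attains the minimum $V$ is $\prod_{j\ne i}(1-Q(t_jX_i/t_i))$. Take $v(t)=t/X$ in \eqref{eq:campbell} and substitute $t=Xv$. For every $f\ge0$ we get
\begin{equation}
\E\big[f(V)\one(V<\infty)\big]=\int_0^\infty f(v)\,\E\big[X\,u(v,Xv)\big]\,\dd v .
\label{eq:density}
\end{equation}
Multiplying \eqref{eq:pc} by $\E X=\beta$ and subtracting \eqref{eq:density} with $f=N$ proves \eqref{eq:identity}.

Let $\Phi$ be radially repulsive. Then $u(v,t)$ is nonincreasing in $t$. Since $X\ge1$, the integral in \eqref{eq:identity} is nonnegative. Next let $D(v)=\PP[V>v]$, which equals $G[q_v]$. We have $u(v,t)\ge D(v)$ because $\E Z=1$. By \eqref{eq:density}, $D$ is absolutely continuous, $D(0)=1$, and
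\[
-D'(v)=\E[X\,u(v,Xv)]\ge\beta D(v)\quad\text{a.e.}
\]
So $D(v)\le e^{-\beta v}$. Since $N(v)\one(v<\infty)$ is nonincreasing on $(0,\infty]$, the first term of \eqref{eq:identity} is at least $\int_0^\infty N(v)\beta e^{-\beta v}\dd v=\beta\pp$. If $\Phi$ is radially attractive, each of these inequalities is reversed.
\end{IEEEproof}

For the PPP, $V$ is exponential and the integral in \eqref{eq:identity} vanishes, so we recover \eqref{eq:ppp}.

\subsection{Special Cases: Determinantal Base Stations}

A DPP with kernel $K$ has $n$-point densities $\det(K(x_i,x_j))_{i,j\le n}$. We always assume that $K$ is continuous and Hermitian, that $0\le K\le I$ as an operator on $L^2(\R^2)$, and that $K(x,x)=\lambda$. We use three standard facts \cite{ST,LMR,LBDA}.
\begin{enumerate}
\item For integrable $q:\R^2\to[0,1]$, the operator $A=\sqrt q\,K\sqrt q$ is trace class, and $\E\prod_{y\in\Phi}(1-q(y))=\det(I-A)$.
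\item The reduced Palm distribution at $x$ is the DPP with kernel $K(y,z)-K(y,x)K(x,z)/\lambda$, to which the same determinant formula applies.
\item A continuous integrable function $k$ whose Fourier transform $\hat k(\xi)=\int k(z)e^{-{\rm i}\xi\cdot z}\dd z$ takes values in $[0,1]$ defines a stationary DPP with kernel $k(x-y)$.
\end{enumerate}
Let $\psi_x=\sqrt q\,K(\cdot,x)$. Passing to the Palm distribution replaces $A$ by $A-\lambda^{-1}\psi_x\psi_x^*$. If $\|A\|<1$, the formula for a rank-one perturbation of a determinant gives
\begin{equation}
\E^!_x\prod_{y\in\Phi}(1-q(y))=\det(I-A)\Big(1+\frac1\lambda\sum_{n\ge1}C_n(x)\Big),
\label{eq:series}
\end{equation}
where
\begin{equation}
C_n(x)=\psi_x^*A^{n-1}\psi_x=\int K(x,y_1)q(y_1)K(y_1,y_2)\cdots q(y_n)K(y_n,x)\,\dd y_1\cdots\dd y_n\ \ge0 .
\label{eq:Cn}
\end{equation}

Call $f:\R^2\to[0,\infty]$ \emph{unimodal} if each set $\{f>s\}$ is convex and symmetric about the origin. The next lemma is a form of Anderson's inequality \cite{And}, with his proof.

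\begin{lemma}
\label{lem:anderson}
Let $f_1,\dots,f_m$ be unimodal, and let $\ell_1,\dots,\ell_m$ be linear maps from $\R^2\times\R^{d}$ to $\R^2$. Then $F(x)=\int_{\R^d}\prod_jf_j(\ell_j(x,y))\,\dd y$ satisfies $F(\theta x)\ge F(x)$ for $0\le\theta\le1$.
\end{lemma}

\begin{IEEEproof}
Writing $f_j=\int_0^\infty\one(f_j>s)\,\dd s$, we may assume that each $f_j$ is the indicator of a symmetric convex set. Then $F(x)$ is the volume of the slice $B_x=\{y:(x,y)\in B\}$ of a symmetric convex set $B$. Symmetry gives $B_{-x}=-B_x$, and convexity gives $B_{\theta x}\supset\frac{1+\theta}2B_x+\frac{1-\theta}2B_{-x}$. The Brunn--Minkowski inequality yields $|B_{\theta x}|\ge|B_x|$.
\end{IEEEproof}

The $\beta$-Ginibre family \cite{DZH,MS16} has a parameter that we call $\gamma\in(0,1]$, since $\beta$ is in use. Identifying $\R^2$ with $\mathbb C$, its kernel is
\[
K(x,y)=\lambda\exp\big(\kappa(x\bar y-|x|^2/2-|y|^2/2)\big),\qquad\kappa=\pi\lambda/\gamma .
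\]

\begin{theorem}
\label{thm:dpp}
Let $\Phi$ be a DPP with kernel $k(x-y)$ for a unimodal $k$, or a member of the $\beta$-Ginibre family. Then $\Phi$ is radially repulsive, and
\[
p_c>\pp
\]
for all $T>0$, $\alpha>2$, $\sigma^2\ge0$ and all laws of $S$ and $g$ in the model. Moreover, a DPP with a real kernel $k(|x-y|)$ is radially repulsive if and only if its pair correlation function $1-k(r)^2/\lambda^2$ is nondecreasing.
\end{theorem}

\begin{IEEEproof}
Fix $q\in\mathcal Q$. We claim that $\langle C_n\rangle_r$ is nonincreasing in $r$ for each $n$. For a unimodal kernel, every factor in \eqref{eq:Cn} is a unimodal function of a linear function of $(x,y_1,\dots,y_n)$. By Lemma~\ref{lem:anderson}, $C_n$ is nonincreasing along each ray from the origin, which proves the claim.

For the Ginibre family we diagonalize as in \cite{Kos,MS14}. We have $K(x,y)=\gamma\sum_{j\ge0}e_j(x)\overline{e_j(y)}$ with
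\[
e_j(x)=\sqrt{\kappa/(\pi j!)}\,(\sqrt\kappa\,x)^je^{-\kappa|x|^2/2}.
\]
Since $q$ is radial, $\int q\,e_i\bar e_j=0$ for $i\neq j$. The number $a_j=\int q|e_j|^2$ is the mean of $q(y)$ when $\kappa|y|^2$ has the gamma law of shape $j+1$, so it is nonincreasing in $j$. Therefore
\[
C_n(x)=\lambda\gamma^n\sum_{j\ge0}a_j^n\,e^{-\kappa|x|^2}\frac{(\kappa|x|^2)^j}{j!}.
\]
This is nonincreasing in $|x|$, because a Poisson variable increases stochastically with its mean. The claim follows.

Now apply \eqref{eq:series} to $\theta q$ with $\theta<1$, for which the operator has norm less than one, and let $\theta\uparrow1$. We obtain $U[q]\ge G[q]$ and, for $r\le r'$,
\begin{equation}
U[q](r)-U[q](r')\ge\lambda^{-1}G[q]\big(\langle C_1\rangle_r-\langle C_1\rangle_{r'}\big)\ge0 .
\label{eq:gap}
\end{equation}
So $\Phi$ is radially repulsive.

For strictness take $q=q_v$ with $v<1/\beta$, so that $G[q_v]\ge1-\beta v>0$. Since $Q>0$ everywhere, $q_v$ is positive and $X$ is unbounded. The function $C_1(x)=\int|K(x,y)|^2q_v(y)\,\dd y$ is positive and bounded. It tends to zero at infinity, because $|K(x,y)|^2$ is an integrable function of $x-y$. By \eqref{eq:gap}, $u(v,v)>u(v,t)$ for all large $t$. Hence the integral in \eqref{eq:identity} is positive and $p_c>\pp$.

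Finally, let the kernel be $k(|x-y|)$ with $k$ real. If $k^2$ is nonincreasing, then by continuity $k$ cannot change sign, so the kernel is unimodal. Conversely, suppose $\Phi$ is radially repulsive. Applying \eqref{eq:series} to $\theta q$ and letting $\theta\downarrow0$ shows that $C_1=k^2*q$ is radially nonincreasing. Taking for $q$ the indicators of shrinking discs shows that $k^2$ is nonincreasing.
\end{IEEEproof}

Theorem~\ref{thm:dpp} covers the Gauss, Cauchy and Whittle--Mat\'ern kernels of \cite{LMR} at all admissible parameters, and their elliptical versions. It also covers the generalized gamma kernels of \cite{LBDA} with shape parameter at most $2$, which are mixtures of Gaussians. With no assumption on the shape of the kernel, the following holds.

\begin{corollary}
\label{cor:two}
Every stationary DPP satisfies $\frac12\pp\le p_c\le2\pp$.
\end{corollary}

\begin{IEEEproof}
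For $q=q_v$, the operator $A'=A-\lambda^{-1}\psi_x\psi_x^*$ has spectrum in $[0,1]$. Its trace lies in $[\beta v-1,\beta v]$, since $K^2\le K$ gives $\|\psi_x\|^2\le\lambda$. From $1-\tr A'\le\det(I-A')\le e^{-\tr A'}$ we get
\[
(1-\beta v)_+\le u(v,v)\le\min(1,e^{1-\beta v}).
\]
The probability densities $2\beta(1-\beta v)_+$, $\beta e^{-\beta v}$ and $\frac\beta2\min(1,e^{1-\beta v})$ are stochastically increasing in this order. Since $N$ is nonincreasing, \eqref{eq:pc} gives the result.
\end{IEEEproof}

\subsection{Special Cases: Clustered and Multi-Tier Networks}

Consider a cluster process in which each point of a stationary PPP is replaced by a Poisson number of BSs, with mean $m$, displaced independently with density $f$. The Thomas and Mat\'ern cluster processes correspond to a Gaussian $f$ and to $f$ uniform on a disc.

\begin{theorem}
\label{thm:cluster}
If $f$ is a nonincreasing function of $|y|$, this process is radially attractive, so $p_c\le\pp$. The radially repulsive class and the radially attractive class are each closed under dilation, independent thinning with a constant probability, and finite independent superposition.
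\end{theorem}

\begin{IEEEproof}
The reduced Palm distribution at $x$ is that of $\Phi$ together with one independent cluster, whose center has density $f(x-\cdot)$ \cite{CSKM}. Hence
\[
\E^!_x\prod_{y\in\Phi}(1-q(y))=G[q]\Big(1-\big(f*(1-e^{-mf*q})\big)(x)\Big).
\]
By Lemma~\ref{lem:anderson}, a convolution of nonnegative radially nonincreasing functions is radially nonincreasing. Using this twice shows that the right side is nondecreasing in $|x|$. It is clearly at most $G[q]$.

Dilations preserve $\mathcal Q$. Retaining points with probability $p$ replaces $G[q]$ and $U[q]$ by $G[pq]$ and $U[pq]$. For a superposition of processes with intensities $\lambda_k$, we have $G=\prod_kG_k$ and $U=\sum_k(\lambda_k/\lambda)U_k\prod_{j\ne k}G_j$. Each operation preserves both defining properties.
\end{IEEEproof}

Giving a tier the transmit power $P$ has the same effect on the user as dilating the tier by $P^{-1/\alpha}$. So consider independent radially repulsive tiers with common channel laws and association to the largest mean received power, such as Ginibre macrocells with Poisson small cells. Their coverage is at least that of the all-Poisson network with the same intensities and powers.

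\section{Average Rate and Frequency Reuse}

Because Theorem~\ref{thm:main} holds for all $T$, it says that the SINR of a radially repulsive network stochastically dominates that of the PPP. Several other comparisons follow.

\begin{corollary}
If $\Phi$ is radially repulsive, each of the following is at least its value for the PPP. If $\Phi$ is radially attractive, each is at most that value.
\begin{enumerate}
\item The mean rate $\E\ln(1+\sinr)$.
\item Coverage and mean rate when each BS picks one of $\delta$ bands at random.
\item Coverage when $h$ is an exponential variable times an independent positive variable, for example a lognormal one.
\item Every moment of order $n>0$ of $\PP[\sinr>T\mid\Phi,\{S_i\}]$, that is, of the meta distribution \cite{Hae}.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For 1), integrate the coverage probability at $T=e^t-1$ over $t>0$. For 2), multiply $g$ by an independent Bernoulli variable of mean $1/\delta$. For 3), condition on the extra factor, which only rescales $T$. For 4), repeat the proof of Theorem~\ref{thm:main} with $N^n$ and $\Lg^n$ in place of $N$ and $\Lg$. The new $Q$ is integrable since $1-\Lg^n\le\max(1,n)(1-\Lg)$.
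\end{IEEEproof}

\section{Limits of the Poisson and Grid Bounds}
\label{sec:limits}

Every DPP is repulsive in the sense that its pair correlation function is at most one, so it is tempting to drop the unimodality assumption from Theorem~\ref{thm:dpp}. This cannot be done. In this section $S\equiv1$ and $\sigma^2=0$, so the intensity is irrelevant and we take $\lambda=1$. We assume
\begin{equation}
\E\big[g^{-4/\alpha}\one(g>0)\big]<\infty .
\label{eq:cond}
\end{equation}
This holds for every $\alpha>2$ if $g$ is constant or lognormal. For Rayleigh fading it holds exactly when $\alpha>4$.

\begin{theorem}
\label{thm:counter}
Assume \eqref{eq:cond}.
\begin{enumerate}
\item[(a)] There is a stationary isotropic DPP with a smooth, strictly positive kernel for which $p_c<\pp$ at all sufficiently large $T$.
\item[(b)] There is a stationary Cox process for which $p_c>\pp$ at all sufficiently large $T$.
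\item[(c)] Fix any lattice $\mathbb L$, shifted uniformly at random, and let each interferer be active independently with probability $p$. For every sufficiently small $p>0$ there is a stationary Cox process whose coverage probability exceeds that of $\mathbb L$ at all sufficiently large $T$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

Part (c) applies to the hexagonal grid, with $p$ representing either the load or random reuse of $1/p$ bands. So the grid is not an upper bound on coverage throughout the channel model of \cite{ABG}. The differences in Theorem~\ref{thm:counter} come from a perturbation argument, and we do not claim that they are large.

All three parts have one cause: at high thresholds, a weak ripple of the right wavelength in the BS density improves coverage. To state this, let
\[
b=\int_0^\infty\big(1-\Lg(s^{-\alpha/2})\big)\dd s,\qquad
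w(y)=1-\Lg\big((\pi b|y|^2)^{-\alpha/2}\big),
\]
with $w(0)=\PP[g>0]$. The function $w$ is continuous, positive and radially nonincreasing, and $\int w=1$. Define
\begin{equation}
H(\xi)=\int_0^\infty e^{-\tau}\Big(\tau\,\hat w(\sqrt\tau\,\xi)-\frac{\tau^2}2\,\hat w(\sqrt\tau\,\xi)^2\Big)\dd\tau .
\label{eq:H}
\end{equation}
We will see that a ripple of amplitude $\epsilon$ and wave vector $\xi$ multiplies the high-threshold coverage by $1-\epsilon^2H(\xi)/2+O(\epsilon^3)$. The two terms in \eqref{eq:H} are the two competing effects mentioned in the Introduction.

\begin{lemma}
\label{lem:neg}
Under \eqref{eq:cond}, $H(\xi)<0$ for some $\xi\ne0$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:neg}.
\end{IEEEproof}

\section{Conclusions}

The coverage formula of \cite{ABG} is the equality case of an inequality. It is a strict lower bound for Ginibre and unimodal determinantal networks, and an upper bound for the usual cluster networks, across the whole channel model for which it was derived. Repulsion alone does not imply the lower bound, and regularity alone does not imply optimality.

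Some cases remain undecided. We do not know whether the lower bound holds for every stationary DPP when all links are Rayleigh and $\alpha\le4$. For particular oscillating kernels, such as the generalized gamma kernels with shape above $2$ fitted in \cite{LBDA}, we have only Corollary~\ref{cor:two}. Our method needs the serving-link fading to be a mixture of exponentials. Finally, Theorem~\ref{thm:counter} leaves open whether the hexagonal grid is optimal at full load.

\appendices

\section{Proof of Lemma \ref{lem:neg}}
\label{app:neg}

Clearly $H(0)=0$. Let $F(z)=\int_0^\infty e^{-\tau}w(z/\sqrt\tau)\,\dd\tau$. This function is continuous and integrable, and $H=\hat F-B$ with
\[
B(\xi)=\frac12\int_0^\infty e^{-\tau}\tau^2\,\hat w(\sqrt\tau\,\xi)^2\,\dd\tau\ge0 .
\]
Choose $k_0>0$ such that $\hat w\ge1/2$ on the disc of radius $k_0$. Restricting the integral to $\tau\le k_0^2/|\xi|^2$ gives $B(\xi)\ge c|\xi|^{-6}$ for $|\xi|\ge k_0$, with $c>0$.

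Next we expand $F$ at the origin. Put $\omega(s)=\E\big[\exp(-g(s/\pi b)^{\alpha/2})\one(g>0)\big]$, so that $w(0)-w(y)=\omega(|y|^{-2})$. Substituting $\tau=|z|^2s$ gives
\[
F(0)-F(z)=|z|^2\int_0^\infty e^{-|z|^2s}\omega(s)\,\dd s .
\]
The function $\omega$ is bounded, and $\int_0^\infty s\,\omega(s)\,\dd s$ is a constant multiple of the expectation in \eqref{eq:cond}, hence finite. Using $|e^{-x}-1|\le x$ for $x\ge0$, we obtain
\begin{equation}
F(z)=F(0)-c'|z|^2+O(|z|^4),\qquad c'=\int_0^\infty\omega(s)\,\dd s .
\label{eq:taylor}
\end{equation}

Suppose that $H\ge0$ everywhere. Then $\hat F\ge B\ge0$. An integrable continuous function with a nonnegative Fourier transform has an integrable transform, so Fourier inversion applies. With $e=(1,0)$,
\[
F(2te)-4F(te)+6F(0)-4F(-te)+F(-2te)=\frac{16}{(2\pi)^2}\int\sin^4(t\xi_1/2)\,\hat F(\xi)\,\dd\xi .
\]
By \eqref{eq:taylor} the left side is $O(t^4)$. Dividing by $t^4$ and using Fatou's lemma gives $\int\xi_1^4\hat F(\xi)\,\dd\xi<\infty$. This contradicts $\hat F(\xi)\ge c|\xi|^{-6}$ for $|\xi|\ge k_0$. \hfill$\blacksquare$

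\section{Proof of Theorem \ref{thm:counter}}
\label{app:counter}

Fix $\xi$ with $H(\xi)<0$. Define
\[
w_T(y)=Q(\pi\beta|y|^2),\qquad w_{T,\tau}(y)=w_T(y/\sqrt\tau),\qquad\rho_T=(\pi\beta)^{-1/2}.
\]
Then $0\le w_{T,\tau}\le1$ and $\int w_{T,\tau}=\tau$. Substituting $\tau=\beta v$ in \eqref{eq:pc} gives
\begin{equation}
\frac{p_c}{\pp}=\int_0^\infty U[w_{T,\tau}](\sqrt\tau\,\rho_T)\,\dd\tau .
\label{eq:ratio}
\end{equation}
The definition of $Q$ gives $bT^{2/\alpha}\le\beta\le bT^{2/\alpha}+1$. So as $T\to\infty$ we have $\rho_T\to0$ and $w_T(y)\to w(y)$ for $y\ne0$. By Scheff\'e's lemma, $w_T\to w$ in $L^1$. Set $w_\infty=w$ and $\rho_\infty=0$.

\subsection{The determinantal network}

For bounded measurable $\phi:\R^2\to\R$ and $0<T\le\infty$ define the linear functional
\[
W_T(\phi)=\int_0^\infty e^{-\tau}\Big(\langle\phi*w_{T,\tau}\rangle_{\sqrt\tau\rho_T}-\frac12\int w_{T,\tau}\,(\phi*w_{T,\tau})\Big)\dd\tau .
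\]
Directly from the definition,
\begin{equation}
|W_T(\phi)|\le2\|\phi\|_\infty,\qquad|W_T(\phi)|\le\tfrac32\|\phi\|_1,\qquad W_T(1)=0 .
\label{eq:Wbounds}
\end{equation}
For each $\tau$, $\phi*w_{T,\tau}$ converges uniformly to the continuous function $\phi*w_{\infty,\tau}$. Dominated convergence therefore gives $W_T(\phi)\to W_\infty(\phi)$. It also shows that $W_\infty$ is continuous under bounded pointwise limits.

For $\phi(z)=\cos(\xi\cdot z)$ we have $W_\infty(\phi)=H(\xi)$, which depends only on $|\xi|$. Averaging over the direction of $\xi$ gives $W_\infty(j)=H(\xi)$, where $j(z)=J_0(|\xi||z|)$ and $J_0$ is the Bessel function. Fix $0<\eta<\min(1,|H(\xi)|)$ and let
\[
m(z)=e^{-|z|^2/R^2}\,\frac{1+\eta j(z)}{1+\eta}.
\]
This function is smooth, positive, radial, integrable and positive definite, and $m(0)=1$. By \eqref{eq:Wbounds},
\[
\lim_{R\to\infty}W_\infty(m^2)=\frac{2\eta H(\xi)+\eta^2W_\infty(j^2)}{(1+\eta)^2}\le\frac{2\eta\,(H(\xi)+\eta)}{(1+\eta)^2}<0 .
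\]
So we can fix $R$, $T_0$ and $c>0$ such that $W_T(m^2)\le-c$ for all $T\ge T_0$. For small $\epsilon>0$ put
\[
k(z)=\epsilon\,m(z)+(1-\epsilon)\,e^{-|z|^2/\epsilon^4}.
\]
Then $k(0)=1$ and $0\le\hat k\le\epsilon\|m\|_1+\pi\epsilon^4\le1$. Hence $k(x-y)$ is the kernel of a stationary isotropic DPP of unit intensity. Also $\|k^2-\epsilon^2m^2\|_1=O(\epsilon^4)$, and in particular $\|k\|_2^2=O(\epsilon^2)$.

Apply \eqref{eq:series} with $q=w_{T,\tau}$. All implied constants below are independent of $x$, $\tau$ and $T$. We have $\|A\|\le\sup\hat k=O(\epsilon)$, $\tr A=\tau$, and
\[
C_1=k^2*q=O(\epsilon^2),\qquad\tr A^2=\int q\,(k^2*q)=O(\epsilon^2\tau).
\]
Since $C_n\le\|A\|^{n-1}C_1$ and $\tr A^n\le\|A\|^{n-2}\tr A^2$ for $n\ge2$, it follows that
\[
\sum_{n\ge1}C_n=(1+O(\epsilon))\,C_1,\qquad\ln\det(I-A)=-\tau-\tfrac12(1+O(\epsilon))\tr A^2 .
\]
Using $|e^{-x}-1+x|\le x^2/2$ for $x\ge0$, we conclude that
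\[
\E^!_x\prod_{y\in\Phi}(1-q(y))=e^{-\tau}\Big(1+C_1(x)-\tfrac12\tr A^2+O\big(\epsilon^3(1+\tau)^2\big)\Big).
\]
Inserting this in \eqref{eq:ratio} and using \eqref{eq:Wbounds},
\[
\frac{p_c}{\pp}=1+W_T(k^2)+O(\epsilon^3)=1+\epsilon^2W_T(m^2)+O(\epsilon^3).
\]
For a small enough fixed $\epsilon$, this is less than one for all $T\ge T_0$. This proves (a).

\subsection{The Cox network}

Let $\Phi$ be the Cox process with random intensity $\Lambda(x)=1+\epsilon\cos(\xi\cdot x+\Theta)$, where $\Theta$ is uniform on $[0,2\pi)$ and $0<\epsilon<1/2$. It is stationary, and
\[
\E^!_x\prod_{y\in\Phi}(1-q(y))=\E\big[\Lambda(x)e^{-\int\Lambda q}\big].
\]
For $q=w_{T,\tau}$ we have $\int\Lambda q=\tau\big(1+\epsilon\,\hat w_T(\sqrt\tau\,\xi)\cos\Theta\big)\ge\tau/2$. By \eqref{eq:ratio} and dominated convergence,
\begin{equation}
\lim_{T\to\infty}\frac{p_c}{\pp}=\E\int_0^\infty(1+\epsilon\cos\Theta)\,e^{-\tau(1+\epsilon\hat w(\sqrt\tau\xi)\cos\Theta)}\,\dd\tau=1-\frac{\epsilon^2}2H(\xi)+O(\epsilon^3).
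\label{eq:cox}
\end{equation}
Fix $\epsilon$ so small that this limit, which we call $\Gamma$, exceeds one. This proves (b).

\subsection{The lattice}

Activity with probability $p$ multiplies $1-\Lg$ by $p$. It therefore replaces $b$ by $pb$, $w(y)$ by $p\,w(\sqrt p\,y)$, and $\hat w(\xi)$ by $\hat w(\xi/\sqrt p)$. By \eqref{eq:cox}, the Cox process with wave vector $\sqrt p\,\xi$ has $p_c/\pp\to\Gamma$, with the same $\Gamma>1$ for every $p$.

Let $\mathbb L$ have unit intensity and covering radius $R_0$. Its reduced Palm distribution at $x$ is the fixed configuration $x+(\mathbb L\setminus\{0\})$. We now write $w$ as a function of the radius, and put $\tau=pbT^{2/\alpha}v$. Since $Q(s)\ge p\,(1-\Lg(Ts^{-\alpha/2}))$ for all $s>0$,
\[
q_v(y)\ge p\,w\big(|y|\sqrt{p/\tau}\big).
\]
Each $y\in x+\mathbb L$ satisfies $|y|\le|z|+R_0$ for all $z$ in its Voronoi cell, which has unit area. Hence
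\[
\sum_{y\in x+\mathbb L}p\,w\big(|y|\sqrt{p/\tau}\big)\ge\int p\,w\big((|z|+R_0)\sqrt{p/\tau}\big)\,\dd z=\tau\int w\big(|z|+R_0\sqrt{p/\tau}\big)\,\dd z=:M_p(\tau).
\]
Omitting the point $x$ lowers the sum by at most $p$, so $u(v,v)\le e^{p-M_p(\tau)}$. Now use \eqref{eq:pc} and $1/\pp=\beta\sim pbT^{2/\alpha}$ to get
\[
\limsup_{T\to\infty}\frac{p_c}{\pp}\le\int_0^\infty e^{p-M_p(\tau)}\,\dd\tau .
\]
As $p\downarrow0$ we have $M_p(\tau)\uparrow\tau$. For $\tau\ge1$ we have $M_p(\tau)\ge\tau\int w(|z|+R_0)\,\dd z$, and this last integral is positive. By dominated convergence the bound tends to one as $p\downarrow0$. It is therefore less than $\Gamma$ for all small $p$, which proves (c). \hfill$\blacksquare$

\end{document}
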